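# The 1:2 resonance of Bénard–Marangoni convection in a cylinder: heteroclinic cycles and rotating waves of the full equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncated amplitude equations predict an attracting heteroclinic cycle and rotating waves near the point where the azimuthal modes $m=1$ and $m=2$ of a small cylindrical layer become unstable together. We prove that both exist for the Boussinesq equations themselves, in two regimes. In the first, thermocapillarity dominates, the Prandtl number is large and the Biot number is at most $0.1$. In the second, buoyancy dominates, the Biot number is arbitrary outside a discrete set, and the Prandtl number is arbitrary apart from at most one value. In that regime we also obtain stable rotating waves. At large Biot number the thermocapillary resonance changes type, and the cycle and the waves disappear.

**Keywords:** convection, mode interaction, center manifold, heteroclinic cycle.

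## 1 Introduction

A liquid layer heated from below and open to the air is driven both by buoyancy and, as Pearson [1] showed for Bénard's cells, by surface tension. In a narrow vessel only a few modes compete. Rosenblat, Davis and Homsy [2] studied this competition in a cylinder with a slippery sidewall.

Echebarría, Krmpotić and Pérez-García [3] considered the point where the modes $m=1$ and $m=2$ are both critical. They computed the amplitude equations from six modes, at infinite Prandtl number, Biot number $0.1$ and three ratios of thermocapillarity to buoyancy. They found a stable heteroclinic orbit and rotating waves.

The normal form of this resonance is well understood [4–7]. Switching between two orientations of an $m=2$ pattern has been observed [8], and containers with rigid sidewalls have been studied numerically [9, 10]. Computations also show the resonance in two-dimensional buoyant convection [11, 12]. Dijkstra, Sengul and Wang [13] gave a rigorous reduction for Marangoni convection in a box, with the decisive coefficient evaluated numerically. To our knowledge, the signs that produce the cycle have not been proved for this problem. One of them is the sign of an infinite sum over damped modes.

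Here we prove these signs with every mode retained, and carry the conclusions over to the partial differential equations. The results include finite Prandtl numbers and general Biot numbers, which [3] does not treat. We also show that near the resonance the cycle occupies only half of the interval given for it in [3].

Section 2 states the problem and Section 3 locates the resonance. Section 4 contains the theorem and its proof, with the estimates deferred to the Appendix. Section 5 says what remains open.

## 2 Evolution equations and boundary conditions

We use the model of [3]. In the cylinder $r<a$, $0<z<1$, the velocity $\mathbf v=(u,v,w)$ and the deviation $\theta$ from the conductive temperature obey

$$\nabla\cdot\mathbf v=0,\quad Pr^{-1}(\partial_t\mathbf v+\mathbf v\cdot\nabla\mathbf v)=-\nabla\varpi+R\theta\mathbf e_z+\nabla^2\mathbf v,\quad \partial_t\theta+\mathbf v\cdot\nabla\theta=w+\nabla^2\theta, \tag{1}$$

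with

$$\begin{aligned}&\mathbf v=0,\ \theta=0&&(z=0),\\ &w=0,\ \partial_z\mathbf v_h+M\nabla_h\theta=0,\ \partial_z\theta+Bi\,\theta=0&&(z=1),\\ &u=\partial_r(rv)=\partial_rw=\partial_r\theta=0&&(r=a).\end{aligned}\tag{2}$$

The ratio $\Gamma=M/R$ is fixed, while the heating and the aspect ratio $a$ are varied. The value $\Gamma=\infty$ means $R=0$.

In weak form, with viscous term $\int\operatorname{curl}\mathbf v\cdot\operatorname{curl}\mathbf v'$, this is a semilinear parabolic problem for $H^1$ fields. The Marangoni term is a bounded form and couples $\theta$ to $\mathbf v$ in one direction only. The linear part is therefore sectorial with compact resolvent. Advection is a bounded quadratic map from $L^4$ to the dual space. For $Pr=\infty$ the velocity is eliminated through the Stokes problem.

The center manifold theorem [14] then gives a reduced equation of any required finite smoothness. It respects the $O(2)$ symmetry and depends continuously on the parameters. A compact invariant set that is asymptotically stable on the manifold is asymptotically stable for (1)–(2).

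## 3 Critical modes

Let $f=J_m(qr)e^{im\phi}$ with $J_m'(qa)=0$. Neutral modes have $\theta=f\Theta(z)$, $w=fW(z)$ and $\mathbf v_h=q^{-2}W'\nabla_hf$. With $A=q^2-d^2/dz^2$,

$$A\Theta=W,\qquad A^2W=Rq^2\Theta. \tag{3}$$

The boundary conditions are $\Theta=W=W'=0$ at $z=0$, and $W=W''+Mq^2\Theta=\Theta'+Bi\,\Theta=0$ at $z=1$. Modes with $q=0$ and modes of vertical vorticity are damped.

Write $k=k_2=3.054237/a$ for the wavenumber of mode (21). Mode (11) has $k_1=\eta k$, with $\eta=0.602829$. All other nonzero wavenumbers are at least $q_{01}=1.254554\,k$, and those with $m=4$ are at least $q_{41}=1.741041\,k$.

We call a parameter value a *resonant point* if:

- modes (11) and (21) have simple zero eigenvalues and all other modes decay;
- the difference of their two thresholds changes sign as $a$ varies.

Let $\langle\cdot,\cdot\rangle$ be the product of $L^2(0,1)$, and let $H$ be the inverse of $A$ with zero boundary values. Put $p=\sinh qz/\sinh q$ and $\bar p(z)=p(1-z)$. We normalize $\Theta(1)=1$, so that

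$$\Theta=p+HW,\qquad \langle p,W\rangle=q\coth q+Bi. \tag{4}$$

The maximum principle gives the following *sign rule*. If $y(0)\le0\le y(1)$ and $Ay$ changes sign at most once, from $-$ to $+$, then $y$ has the same property.

### 3.1 Thermocapillary limit

Take $R=0$ and $Pr=\infty$. Then $W=Mq^2g$, where

$$g=H(p-c\bar p),\qquad c=\frac{q\cosh q-\sinh q}{\sinh q\cosh q-q}.$$

The function $g$ is positive (Appendix A.1). Equation (4) gives Pearson's threshold

$$M(q)=\frac{q\coth q+Bi}{\mathsf m(q)},\qquad \mathsf m(q)=q^2\langle p,g\rangle=\frac{\sinh^3q-q^3\cosh q}{8q\sinh q\,(\sinh q\cosh q-q)}. \tag{5}$$

A growth rate $s$ with $\operatorname{Re}s\ge0$ satisfies $1=Mq^2\int_0^\infty e^{-st}T(t)\,dt$. Here $T>0$ is the surface temperature produced by diffusion from the profile $g$. Hence the mode decays for $M<M(q)$. At $M=M(q)$ the only such root is $s=0$, which is simple and increases with $M$.

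The function $\mathsf m$ has a single maximum. For odd $n\ge5$, the ratio of the Taylor coefficients of its numerator and denominator is

$$\frac{(3^n-3)/4-n(n-1)(n-2)}{2n(3^{n-1}-1)-8n(n-1)}.$$

This ratio increases up to $n=9$. From there on it lies between $3/(8n+16)$ and $3/(8n)$, so it decreases. By Descartes' rule, $\mathsf m$ takes no value more than twice. Formula (5) gives:

| $q$ | $2.55\eta$ | $2.61\eta$ | 2.55 | 2.61 | 3 | 3.1 |
|---|---|---|---|---|---|---|
| $100\,\mathsf m$ | 1.97239 | 2.02984 | 3.02401 | 3.04798 | 3.1178 | 3.1152 |
| $q\coth q$ | 1.68619 | 1.71474 | 2.58128 | 2.63838 | | |

For $0\le Bi\le0.1$, the difference $M(k_1)-M(k)$ is positive at $k=2.55$ and negative at $k=2.61$. At a crossing in between, with $\kappa=k\coth k+Bi$,

$$2.58<\kappa<2.74,\qquad M<90.6,\qquad 3.199<q_{01}<3.275. \tag{6}$$

For $q\ge q_{01}$ we have $\mathsf m(q)<0.03116$, while $\mathsf m(k)>0.03024$. Therefore

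$$\delta(q):=q\coth q+Bi-M\mathsf m(q)\ge0.627-90.6\times0.00092>0.54, \tag{7}$$

and the crossing is a resonant point.

For large $Bi$ there is a crossing with $3.1<k<3.1/\eta$, because $\mathsf m(3.1\eta)<\mathsf m(3.1)$ and $M(q)$ increases for $q\ge3.1$. This crossing is also a resonant point.

### 3.2 Buoyant limit

For $M=0$ the problem is self-adjoint at every $Pr$. With $t=q^2$, the threshold is

$$R(q)=\min\frac{\mathcal A\,\mathcal B}{t\langle W,\Theta\rangle^2},\quad \mathcal A=\|\Theta'\|^2+t\|\Theta\|^2+Bi\,\Theta(1)^2,\quad \mathcal B=\|AW\|^2. \tag{8}$$

A positive $\Theta$ produces a positive $W$. Indeed, $AW=Rq^2H\Theta-W''(0)\bar p$ is orthogonal to $\bar p$, so $W''(0)>0$, and the sign rule applies twice. The minimizer is therefore positive and simple. It is analytic in $q$ and in $Bi>-1$.

Now let $Bi\ge0$, and let $\sin\lambda z$, with $\pi/2\le\lambda<\pi$, be the slowest purely thermal mode. Differentiating (8) gives

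$$e(t):=\frac{d\ln(tR)}{dt}=\frac{\|\Theta\|^2}{\mathcal A}+\frac{2(\|W'\|^2+t\|W\|^2)}{\mathcal B}.$$

At the minimizer, $\mathcal A=\langle W,\Theta\rangle$ and $\mathcal B=tR\langle W,\Theta\rangle$. We use Cauchy–Schwarz, the Poincaré inequality, and the clamped–pinned buckling inequality $\|W''\|^2\ge20\|W'\|^2$. They give

$$2\sqrt{\frac{2(t+\pi^2)}{tR}}\le e\le\frac1{t+\lambda^2}+\min\Big(\frac1{\pi^2},\frac2{t+\pi^2}\Big). \tag{9}$$

Put $t_*=5+0.48\lambda^2$. For $k^2\le t_*$,

$$\int_{\eta^2k^2}^{k^2}e\,dt\le\ln\frac{t_*+\lambda^2}{\eta^2t_*+\lambda^2}+\frac{(1-\eta^2)t_*}{\pi^2}<1.01<\ln\eta^{-2}.$$

The middle expression is convex in $\lambda^2$, and its end values are $1.006$ and $1.008$. Hence $R(k_1)>R(k)$ for $k^2\le t_*$.

The lower bound in (9) shows that $R$ increases wherever $R<8t(t+\pi^2)$. The upper bound shows that $R/[t(t+\pi^2)]$ decreases. So $R$ increases for all $t\ge t_*$ once that inequality holds at $t_*$.

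To check it, insert $\Theta=\sin\lambda z$ and $W_0=z^2(1-z)(3-2z)$ in (8). We have $\|W_0\|^2=19/630$ and

$$\langle W_0,\sin\lambda z\rangle=-\frac{\sin\lambda}{\lambda^2}-\frac6{\lambda^3}-\frac{18\sin\lambda}{\lambda^4}+\frac{48(1-\cos\lambda)}{\lambda^5}.$$

The squared cosine of the angle between the two functions is least at $\lambda=\pi/2$, where it is $0.792$. Thus

$$R\le(t+\lambda^2)(t^2+22.74t+238.74)/(0.79t).$$

At $t=t_*$, the required inequality follows from $3.23t^3+2.67t^2-500t+2486>0$, which holds for all $t>0$.

It follows that $h=R(k_1)-R(k)$ changes sign, and that every sign change is a resonant point.

## 4 Weakly nonlinear expansion

Near a resonant point, symmetry gives the reduced equations the form

$$\dot A_1=G_1A_1+Q_1\overline A_1A_2,\qquad \dot A_2=G_2A_2-Q_2A_1^2. \tag{10}$$

The $G_j$ and $Q_j$ are real functions of $|A_1|^2$, $|A_2|^2$ and $\operatorname{Re}(A_1^2\overline A_2)$; see [4], and [15] for finite smoothness. In the notation of [3], $Q_j=\alpha_j+\dots$ and

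$$G_1=\mu_1-a_1|A_1|^2-b_1|A_2|^2+\dots,\qquad G_2=\mu_2-b_2|A_1|^2-a_2|A_2|^2+\dots$$

Each $\mu_j$ has the sign of the distance above its own threshold, and the two thresholds cross. The map from heating and aspect ratio to $(\mu_1,\mu_2)$ therefore has nonzero local degree and covers a neighborhood of zero. For $\mu_2,a_2>0$ define

$$\nu=\frac{\mu_1}{|\alpha_1|\sqrt{\mu_2/a_2}}.$$

**Theorem.** *Consider either of the following regimes.*

**(a)** *$0\le Bi\le0.1$, and $\Gamma$ and $Pr$ are sufficiently large or infinite.*

**(b)** *$Bi\ge0$ lies outside a discrete set, $Pr\in(0,\infty]$ avoids at most one value (depending on $Bi$), and $\Gamma\ge0$ is sufficiently small (depending on $Bi$ and $Pr$).*

*Then (1)–(2) has a resonant point with $\alpha_1\alpha_2>0$ and $a_2>0$, and the following hold.*

1. *For $\nu$ in a compact subset of $(-\frac12,0)$ and small $\mu_2>0$, a heteroclinic cycle joins a steady $m=2$ pattern to its rotation by $\pi/2$ and back. It persists under symmetric perturbations. The set of all its rotations is asymptotically stable for (1)–(2).*
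2. *For $\nu$ in a compact subset of $(-1,-\frac12)$ and small $\mu_2>0$, there is no such connection.*
3. *Rotating waves exist arbitrarily close to the resonant point. In regime (b), orbitally asymptotically stable ones do.*

**(c)** *For $\Gamma=Pr=\infty$ and all sufficiently large $Bi$, there is a resonant point with $\alpha_1\alpha_2<0$. Near it there are no small rotating waves and no such cycle.*

### 4.1 The coefficients

Let $Pr=\infty$. The adjoint temperature profile $\Theta^*$ equals $p$ if $R=0$, and equals $\Theta$ if $M=0$. For Neumann eigenfunctions, the horizontal mean of $f_c\nabla f_a\cdot\nabla f_b$ is $\frac12(q_a^2+q_b^2-q_c^2)$ times the mean of $f_af_bf_c$.

Put $\sigma=1/(2\eta^2)-1=0.3759$ and $\omega=\Theta^{*\prime}\Theta-\Theta^*\Theta'$. We project $-\mathbf v\cdot\nabla\theta$ on the adjoint modes and integrate by parts in $z$. This gives

$$\begin{aligned}\alpha_2&\propto\langle\Theta_2^*,\,W_1\Theta_1'-\sigma W_1'\Theta_1\rangle,\\ \alpha_1&\propto\langle\Theta_2,\,W_1\Theta_1^{*\prime}-\sigma W_1'\Theta_1^*\rangle+\tfrac12\langle W_2,\omega_1\rangle.\end{aligned}\tag{11}$$

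The omitted factors are positive, since $J_1(k_1r)^2J_2(kr)>0$ for $0<r\le a$.

**Thermocapillary limit.** In this paragraph unsubscripted profiles belong to wavenumber $k$. Let $f\propto J_2(kr)\cos2\phi$ have mean square one. Expand $f^2=\sum c_qf_q$ in normalized Neumann eigenfunctions. Only $m=0$ and $m=4$ occur, and $c_0=1$. Put

$$s=1-\frac{q^2}{2k^2},\qquad S=W\Theta'+sW'\Theta,\qquad S^*=Wp'+sW'p .$$

Let $W_q=Mq^2g_q$ and $\varphi=p_q+H_qW_q$. The second-order temperature is $-\sum c_qf_q\Psi$, where $A\Psi-\Psi(1)W_q=S$ with the thermal boundary conditions. For $q>0$ the solution is

$$\Psi=H_qS+\frac{\langle p_q,S\rangle}{\delta(q)}\,\varphi .$$

Projecting the third-order advection on $fp$ gives $a_2\propto\sum c_q^2F(q)$, with a positive factor, where

$$F(0)=F_0-\frac{Bi}{1+Bi}\langle W,\Theta\rangle\langle W,p\rangle,\qquad F_0=\langle W^2,p\Theta\rangle, \tag{12}$$

$$F(q)=\langle S^*,H_qS\rangle+\frac{E_qB_q}{\delta(q)},\quad E_q=\langle p_q,S\rangle,\quad B_q=\langle\varphi,S^*\rangle+\tfrac12\langle\omega,W_q\rangle. \tag{13}$$

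No mode has been discarded. The Appendix shows that $\alpha_1>0$ for every $Bi\ge0$. It also shows that $\alpha_2>0$ and $a_2>0$ for $Bi\le0.1$, and that $\alpha_2<0$ for large $Bi$.

**Buoyant limit.** Here we adapt the classical energy argument for supercritical onset [16]. Use the product $\int(Pr^{-1}\mathbf v\cdot\mathbf v'+R\theta\theta')$. The linear operator $\mathcal L$ is symmetric, and the advection term satisfies $(\mathcal N(U,U'),U')=0$.

Normalize the critical part $U$ so that $\|U\|^2=|A_1|^2+|A_2|^2$. The quadratic terms conserve this norm, so $\alpha_1=\alpha_2=\alpha$.

Let $U_2$ be the second-order term of the center manifold. Then $-\mathcal LU_2$ is the noncritical part of $\mathcal N(U,U)$. The cubic terms contribute to $\frac12\,d\|U\|^2/dt$ the amount

$$(\mathcal N(U,U_2)+\mathcal N(U_2,U),U)=-(\mathcal N(U,U),U_2)=(\mathcal LU_2,U_2).$$

This is strictly negative. The horizontal mean of $w\theta$ vanishes at $z=0$ and has positive integral, so it forces a nonzero mean temperature in $U_2$. Hence

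$$a_1|A_1|^4+(b_1+b_2)|A_1A_2|^2+a_2|A_2|^4>0\qquad(U\ne0).$$

In particular $a_2>0$ and $\Delta:=4a_1+2b_1+2b_2+a_2>0$.

The neutral profiles do not depend on $Pr$. Up to a positive factor, $\alpha=I+I_v/Pr$, where $I$ is the first integral in (11) and $I_v$ comes from inertia. Appendix A.5 shows that, for $Bi$ outside a discrete set, $I\neq0$ at some resonant point. There $\alpha$ vanishes for at most one $Pr$.

**Persistence.** A small change in $\Gamma$ or $1/\Gamma$ is a regular perturbation. It preserves the sign change of the thresholds and all the strict inequalities above.

A large finite $Pr$ is also a regular perturbation. The Stokes resolvent at $s/Pr$ is uniformly bounded for $\operatorname{Re}s\ge0$. The heat equation then bounds such growth rates $s$ uniformly, so $s/Pr\to0$. This establishes the signs claimed in the theorem.

### 4.2 Rotating waves

Write $A_j=r_je^{i\phi_j}$ and $\Phi=2\phi_1-\phi_2$. Then

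$$\dot r_1=r_1(G_1+Q_1r_2\cos\Phi),\quad \dot r_2=G_2r_2-Q_2r_1^2\cos\Phi,\quad \dot\Phi=\Big(Q_2\frac{r_1^2}{r_2}-2Q_1r_2\Big)\sin\Phi. \tag{14}$$

The quantity $L=r_1^2r_2\sin\Phi$, which was used in [6], satisfies exactly

$$\dot L=(2G_1+G_2)L. \tag{15}$$

Rotating waves are the equilibria of (14) with $L\neq0$. They turn at the rate $\dot\phi_1=-Q_1r_2\sin\Phi$. If $\alpha_1\alpha_2<0$, the last equation of (14) excludes them.

If $\alpha_1\alpha_2>0$, rescale the amplitudes so that $\alpha_1=\alpha_2=1$ at the resonant point. Fix $\Phi$ with $\sin\Phi\ne0$ and a small $r_2$, and determine $r_1$ from $Q_2r_1^2=2Q_1r_2^2$. The remaining conditions are

$$G_1=-Q_1r_2\cos\Phi,\qquad G_2=2Q_1r_2\cos\Phi.$$

They are a small continuous perturbation of $\mu_1=\mu_2=0$. Since the degree is nonzero, they can be solved for the heating and the aspect ratio.

As $r_2\to0$, the characteristic polynomial of the Jacobian divided by $r_2$ tends to

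$$\zeta\,(\zeta^2-2\zeta\cos\Phi+4\cos^2\Phi+12\sin^2\Phi).$$

Two eigenvalues are therefore stable if $\cos\Phi<0$. The third eigenvector tends to the tangent of the curve $r_1^2=2r_2^2$, $r_2\cos\Phi=\text{const}$. Along this curve, $d\ln|L|/d\ln r_2=3+\cot^2\Phi$ and $2G_1+G_2=\text{const}-\Delta r_2^2+O(r_2^3)$. Linearizing (15) gives the third eigenvalue as

$$-\frac{2\Delta r_2^2}{3+\cot^2\Phi}\,(1+o(1)).$$

In regime (b) we have $\Delta>0$, so the waves with $\cos\Phi<0$ are stable. This proves item 3.

### 4.3 Heteroclinic orbit

The mechanism is that of [5, 6]. We need a version that uses no cubic coefficient except $a_2$.

The pure modes $P_\pm$ are $A_1=0$, $A_2=\pm\varepsilon$, with $\varepsilon\sim\sqrt{\mu_2/a_2}$. In the invariant real plane put $A_1=\varepsilon X$ and $A_2=\varepsilon Y$, and use the time $\varepsilon t$. Then

$$X'=X\,(\nu+Y+o(1)),\qquad Y'=-X^2(1+o(1))+\varepsilon a_2Y(1-Y^2)(1+o(1)). \tag{16}$$

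For $-1<\nu<0$, $P_+$ is a saddle and $P_-$ is a sink in this plane.

At $\varepsilon=0$ the axis $X=0$ consists of equilibria, and $X^2+(Y+\nu)^2$ is conserved. The orbit leaving $(0,1)$ is a half circle that ends at $Y_0=-1-2\nu$. The axis is normally hyperbolic at both ends. Hence, for small $\varepsilon$, the unstable manifold of $P_+$ follows this half circle and arrives arbitrarily close to $(0,Y_0)$ [17].

**Existence.** Suppose $-\frac12<\nu<0$, so that $-1<Y_0<0$. From there on $\nu+Y$ stays negative and bounded away from zero. So $X$ decays exponentially, and the slow term carries $Y$ to $-1$.

This gives a saddle-to-sink connection from $P_+$ to $P_-$, which is robust. Rotation by $\pi/2$ acts as $(A_1,A_2)\mapsto(iA_1,-A_2)$ and provides the return connection.

**Stability.** Let $\Sigma$ be the set of all rotations of the cycle. In the real plane, the closure of the unstable manifold of $P_+$ is asymptotically stable. The invariant set $L=0$ is the union of the rotations of that plane, so $\Sigma$ is asymptotically stable within $L=0$.

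Near $\Sigma$ we have $2G_1+G_2=2\nu\varepsilon+o(\varepsilon)<0$. By (15), $|L|$ decays exponentially there.

If $\Sigma$ were not Lyapunov stable, orbits starting ever closer to it would first reach some fixed small distance $d$. A limit of these orbits would lie in $L=0$, be at distance $d$ from $\Sigma$, and have its whole past within distance $d$. This contradicts asymptotic stability within $L=0$.

Limit sets of nearby orbits then lie in $L=0$ close to $\Sigma$, and hence in $\Sigma$. This proves item 1.

**Nonexistence.** Suppose $-1<\nu<-\frac12$, so that $Y_0>0$. Follow the unstable manifold until $Y'$ first vanishes. This happens at $X^2=O(\varepsilon)$, with $Y$ near $Y_0$. Join that point horizontally to the axis.

On this segment $Y'>0$. The orbit, the segment and the axis therefore enclose a forward invariant region in $Y>0$, and $P_-$ is never reached. This proves item 2.

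The condition given in [3] reduces to $-1<\nu<0$ near the resonant point, so it is not sufficient there. The value $\nu=-\frac12$ is the limit of the known global bifurcation in which $P_+$ connects to the origin [7, 18].

**Case (c).** Here we may take $\alpha_1=1$ and $\alpha_2=-1$. Then $A_2$ can cross zero only upwards in the real plane, so a connection would have to run from $P_-$ to $P_+$. But the growth rate of $A_1$ is larger at $P_+$ than at $P_-$, which rules this out. The proof of the theorem is complete.

## 5 Conclusions

The attracting heteroclinic cycle and the rotating waves predicted in [3] are solutions of the full convection equations, both when thermocapillarity dominates and when buoyancy does. In the thermocapillary limit with $Bi\le0.1$, the resonant point has $1.170<a<1.198$ and $M<90.6$. This agrees with the values computed in [3] at $\Gamma=100$.

In the buoyant limit both solutions occur at all Prandtl numbers but at most one. The energy argument does not use the slip condition. At $M=0$ it therefore gives the same conclusions for a no-slip wall, at any resonant point with $\alpha\ne0$.

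Surface cooling can remove both solutions, since $\alpha_2$ has opposite signs at small and large Biot number in the thermocapillary limit.

Several questions remain open:

- Intermediate $\Gamma$ is not covered. Our bounds on $\Gamma$ are not explicit, so the particular values $0.05$, $1$ and $100$ used in [3] are not certified.
- The exceptional Biot numbers in regime (b), if there are any, are not located.
- We have not proved stability of the rotating waves in regime (a).

## Appendix

In A.1–A.4 we take $R=0$ and $Pr=\infty$, and write $x=1-z$. Every decimal comes from a displayed closed formula.

### A.1 Shape of the profiles

Let $V=Ag=p-c\bar p$. It is increasing, and $g(0)=g'(0)=g(1)=0$.

**(i)** For any constant $C$, the function $y=g-C(\cosh qz-1)$ has zero Cauchy data at $z=0$. Moreover $y''-q^2y=-V-Cq^2$ is decreasing. So $y$ changes sign at most once, from $+$ to $-$. Hence $g/(\cosh qz-1)$ decreases. It follows that $g>0$ and

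$$g'/g\le q\coth(qz/2)\le2p'/p. \tag{A1}$$

**(ii)** We have $(V'g-Vg')'=V^2$, so $V/g$ increases. By the sign rule, $g/Hg$ increases too.

**(iii)** Let $\xi=\varphi/p$ and $j=-\xi'=p^{-2}\int_0^zpW_q\ge0$. Since $V\le p$,

$$-(W_q/p)'=Mq^2p^{-2}\int_0^zpV\le Mq/2.$$

Differentiate $j'=W_q/p-2q\coth(qz)\,j$. Wherever $y=-j'$ is positive, we obtain $y'\le Mq/2-2qy$. As $y(0)=0$, this gives $-j'\le M/4$.

Multiply by $2j$ and integrate from $z$ to $1$. The result is $j^2\le(M\mathsf m)^2+\frac M2(\xi-1)$. Maximizing $j^2/\xi^2$ over $\xi$ and using (6),

$$0\le q\coth qz-\frac{\varphi'}{\varphi}\le\Lambda,\qquad \Lambda^2=13.8>\frac{M}{8(1-2M\mathsf m^2)}. \tag{A2}$$

For $Bi\le0.1$ this holds for every $q\ge q_{01}$. It also holds for $q=k$, where $\varphi=\Theta$.

### A.2 Sine series

Let $\tau_n=\langle p,\sin n\pi x\rangle=n\pi/(q^2+n^2\pi^2)$. Expanding $g$ gives

$$\frac{g}{\langle p,g\rangle}=\sum_n\frac{\beta_n}{\tau_n}\sin n\pi x,\qquad \frac{Hg}{\langle p,g\rangle}=\sum_n\frac{\beta_n}{n\pi}\sin n\pi x, \tag{A3}$$

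$$\beta_n\propto\frac{n^2\,[1+(-1)^nc]}{(q^2+n^2\pi^2)^3}>0,\qquad \sum_n\beta_n=1 .$$

In $\beta_n/\beta_1$, the factor $[(q^2+\pi^2)/(q^2+n^2\pi^2)]^3$ increases with $q$, while $c$ decreases. We bound each factor by its value at the ends of the intervals found in Section 3.1.

At $q=k$ this gives $\beta_2/\beta_1\in[0.303,0.320]$, $\beta_3/\beta_1\ge0.0455$ and $\sum_{n\ge3}\beta_n/\beta_1\le0.098$. At $q=q_{01}$ it gives $\beta_2/\beta_1\in[0.377,0.401]$ and $\sum_{n\ge3}\beta_n/\beta_1\le0.160$. Thus

$$\begin{aligned}q=k:&\quad 0.705\le\beta_1\le0.752,\quad 0.216\le\beta_2\le0.235,\quad \beta_3\ge0.032,\\ q=q_{01}:&\quad \beta_1\ge0.64,\quad \beta_2\ge0.24 .\end{aligned}\tag{A4}$$

Put $K_b(z)=[(1-b)\sin\pi z-\frac b2\sin2\pi z]/\pi$. We use $\sin n\pi x\le n\sin\pi x$ and the fact that $p$ decreases with $q$. Writing the wavenumber of $p$ as a subscript,

$$\Theta\le p_{2.55}+2.74K_{0.216},\qquad \varphi_{q_{01}}\le p_{3.199}+2.83K_{0.24},\qquad \Theta_1\le p_{1.537}+1.82K_0 .$$

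For $z\ge\frac13$ we also have

$$\Theta\ge p_{2.61}+2.58\,[(0.705\sin\pi z-0.108\sin2\pi z)/\pi-0.01].$$

These bounds contain no parameters. The three upper bounds have maxima $1.10$, $1.04$ and $1.054$, all near $z=0.73$. The first one divided by $z$ has maximum $1.99$. The lower bound times $p_{2.61}$ lies above $0.18+1.25(z-\frac12)$, with least margin $0.003$ near $z=0.64$. That line is negative for $z<\frac13$. Hence

$$\begin{gathered}\Theta\le\min(2z,\ 1.11,\ 1+0.1x+3.79x^2),\qquad \varphi_{q_{01}}\le1.05,\qquad \Theta_1\le1.06,\\ p\Theta\ge0.18+1.25(z-\tfrac12).\end{gathered}\tag{A5}$$

The third bound on $\Theta$ comes from $\Theta''\le k^2\Theta$.

Finally, $2W\Theta'=(k^2\Theta^2-\Theta'^2)'$. For any $q$, integration by parts and Cauchy–Schwarz give

$$2\langle p_q,W\Theta'\rangle\ge k^2\big(1-\langle p_q',\Theta^2\rangle\big)-Bi^2+\frac{2q^2}{\pi\sinh q}. \tag{A6}$$

Here we used $\langle p_q',\Theta'^2\rangle\ge(\int_0^1dz/p_q')^{-1}$. The same inequality holds for mode 1, with $k_1$ in place of $k$.

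### A.3 Quadratic coefficients

By (A1) and $\sigma<\frac12$, we have $W_1p_1'-\sigma W_1'p_1\ge0$. Also $\omega_1=\int_0^zp_1W_1>0$. So $\alpha_1>0$ for every $Bi\ge0$.

Next,

$$\alpha_2\propto\sigma\langle p_2',W_1\Theta_1\rangle+(1+\sigma)\langle p_2,W_1\Theta_1'\rangle .$$

For $Bi\le0.1$, (A5) and (A6) give $2\langle p_2,W_1\Theta_1'\rangle\ge-0.31-0.01+0.64>0$. So $\alpha_2>0$.

As $Bi\to\infty$, the term $p_1$ in $\Theta_1=p_1+HW_1$ becomes negligible, uniformly for $3.1\le k\le3.1/\eta$. With $y=Hg_1$, fact (ii) of A.1 gives

$$\int_z^1g_1y'=-\tfrac12g_1y-\tfrac12\int_z^1y^2(g_1/y)'\le-\tfrac12g_1y .$$

The suitably normalized limit of $\alpha_2$ is therefore at most $-\frac12(1-\sigma)\langle p_2',g_1y\rangle<0$.

### A.4 The cubic coefficient

**Weights.** Work on the unit disc, with $j=3.054237$ and $j_0=3.831706$. Parseval's identity gives

$$\sum_{q>0}c_q^2=\overline{f^4}-1\le\frac32\,\frac{j^2}{j^2-4}-1<1.627 .$$

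The coefficient $c_{01}$ is the mean of $J_0(j_0r)/|J_0(j_0)|$ with weight $rJ_2(jr)^2$. It is negative, because $J_2(jr)^2$ increases while $J_0(j_0r)$ decreases and has zero mean on the disc.

With $U=1-r^2$, Lommel's expansion [19] has positive terms from second order on. Therefore

$$\frac{J_0(j_0r)}{|J_0(j_0)|}\ge-1+\frac{j_0^2}8U^2+\frac{j_0^2}{12}U^3+\frac{j_0^2(24-j_0^2)}{384}U^4 .$$

By Schafheitlin's reduction formula [19], the weighted means $e_n$ of $r^{2n}$ satisfy

$$(2n+1)e_n=\frac{2n(4-n^2)}{j^2}\,e_{n-1}+1+\frac{2n^2}{j^2-4}.$$

So $e_1,\dots,e_4=0.672850,\ 0.500280,\ 0.395607,\ 0.326037$. It follows that $c_{01}>-0.5912$ and $c_{01}^2<0.35$. All other modes with $q>0$ in the sum have $q\ge q_{41}>4.439$.

**Mean mode.** By (A3) and (A4), the first three sine coefficients of $W/\kappa$ are at least $3.674$, $1.580$ and $0.323$. All the others are positive.

The integral of $(z-\frac12)\sin m\pi x\sin n\pi x$ equals $4mn/[\pi^2(m^2-n^2)^2]$ when $m+n$ is odd, and vanishes otherwise. Hence (A5) gives

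$$F_0\ge(0.18\times8.049+1.25\times1.145)\,\kappa^2\ge2.88\,\kappa^2. \tag{A7}$$

Also $\int_0^1W=2\kappa\sum_{n\text{ odd}}\beta_n(1+k^2/n^2\pi^2)\le2.62\,\kappa$. So $F(0)\ge F_0-0.27\kappa^2$.

**First term of (13).** Put $\chi=p/\Theta$. Then $S^*=\chi S+W\omega/\Theta$. By (A2), $\chi'/\chi=\omega/(p\Theta)$ lies in $[0,\Lambda]$. With $y=\chi^{1/2}H_qS$, which vanishes at both ends,

$$\begin{aligned}\langle S^*,H_qS\rangle&=\int_0^1\Big[y'^2+\Big(q^2-\frac{\chi'^2}{4\chi^2}\Big)y^2+W\sqrt{p\Theta}\,\frac{\chi'}\chi\,y\Big]dz\\ &\ge\Big(\pi^2+q^2-\frac{\Lambda^2}4\Big)\|y\|^2-\Lambda\sqrt{F_0}\,\|y\|\ \ge\ -\frac{\Lambda^2F_0}{4(\pi^2+q^2)-\Lambda^2}.\end{aligned}$$

This is at least $-0.208F_0$ at $q_{01}$, and at least $-0.133F_0$ for $q\ge q_{41}$. The weighted sum of these terms is at least

$$-(0.35\times0.208+1.277\times0.133)F_0\ge-0.243F_0. \tag{A8}$$

**Second term of (13), $q\ge q_{41}$.** Integration by parts gives

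$$E_q=\langle W,(1-s)p_q\Theta'-sp_q'\Theta\rangle,\qquad B_q=\langle W,(1-s)p'\varphi-sp\varphi'\rangle+\tfrac12\langle\omega,W_q\rangle .$$

Here $s\le-0.515$. By (A2), $\Theta'/\Theta\ge-1.17$ and $\varphi'>0$. Since $|s|q>1.17(1+|s|)$, both $E_q$ and $B_q$ are positive. These infinitely many terms can be dropped from the lower bound.

**Second term of (13), $q=q_{01}$.** Now $s=0.21305$. We have $B_q>0$, because $\varphi'/\varphi\le q\coth qz$ and $(1-s)k>sq$.

To bound $E_q$, first integrate the majorant (A5) against $p_q'$. Use $p_q'\ge0.248(1+5.11z^2)$ for $z\le0.555$, and $p_q'\ge3.199(1-3.275x)$ for $x\le0.15$. This gives

$$\langle p_q',\Theta^2\rangle\le1.11^2-0.148-0.060<1.025 .$$

Then (A6) gives $\langle p_q,W\Theta'\rangle\ge0.168$. From (A3) and (A4),

$$\langle p_q',W\rangle=\kappa\sum_n\beta_n\,\frac{k^2+n^2\pi^2}{q^2+n^2\pi^2}\cdot\frac{q\,[\cosh q-(-1)^n]}{\sinh q}\le2.93\,\kappa .$$

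The same formula with $q=k$ gives $\langle p',W\rangle\le2.86\,\kappa$. Thus

$$E_q\ge0.132-0.2131\times1.11\times2.93\,\kappa\ge-0.65\,\kappa .$$

By (A5) and (A2), the first part of $B_q$ is at most $1.05\,(0.787\times2.86+0.2131\times0.521)\,\kappa<2.482\,\kappa$. For the second part, exchange the order of integration:

$$\langle\omega,W_q\rangle=\kappa M\mathsf m(q)\sum_n\beta_n(q)\Big(1+\frac{q^2}{n^2\pi^2}\Big)(1-C_n),$$

$$C_n=\frac{\langle pW,\cos n\pi x\rangle}{\kappa}=\sum_m\beta_m\,\frac{\tau_{m+n}+\tau_{m-n}}{2\tau_m}.$$

In the last sum, $\beta_m$ and $\tau_m$ are taken at $k$.

- For $n=1$, the fraction is at least $0.356$ at $m=1$. It is at least $1$ for $m\ge2$: directly at $m=2$, and by convexity of $\tau_m$ beyond. So $C_1\ge0.515$.
- For $n=2$, the fraction is at least $-0.243$ at $m=1$, at least $0.279$ at $m=2$, and positive beyond. So $C_2\ge-0.123$.
- For $n\ge3$ we use $C_n\ge-1$.

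By (A4), the sum over $n$ is at most $0.64\times1.013+0.24\times1.429+0.12\times2.242<1.27$. Since $M\mathsf m(q)<2.83$, we obtain $B_q\le4.28\,\kappa$. With (7),

$$c_{01}^2\,\frac{E_qB_q}{\delta(q)}\ge-\frac{0.35\times0.65\times4.28}{0.54}\,\kappa^2>-1.81\,\kappa^2 .$$

Combining this with (A7) and (A8),

$$\sum_qc_q^2F(q)\ge(0.757\times2.88-0.27-1.81)\,\kappa^2>0 .$$

Hence $a_2>0$.

### A.5 The quadratic coefficient in the buoyant limit

For $M=0$, both $h=R(k_1)-R(k)$ and

$$I=\langle W_1,\ \sigma\Theta_1\Theta_2'+(1+\sigma)\Theta_2\Theta_1'\rangle$$

are analytic in $k>0$ and $Bi>-1$. Negative $Bi$ is only a device for fixing a sign. Locally uniformly in $Bi$, we have $R\sim\text{const}/q^2$ as $q\to0$ and $R\sim q^4$ as $q\to\infty$. So $h>0$ for small $k$ and $h<0$ for large $k$.

**Near $Bi=-1$, every zero of $h$ has $k<2.85$.** Put $t=k^2$. The clamped–pinned beam inequality $\|W''\|^2\ge237\|W\|^2$ in (8) gives $R(k)\ge237+2\pi^2t+t^2$. The trial pair $\Theta=z$, $W=W_0$ gives

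$$R(k_1)\le\big[1+3(1+Bi)/k_1^2\big]\,(345.6+11.97t+0.192t^2).$$

For $k\ge2.85$ and $Bi$ close to $-1$, this upper bound is smaller than the lower bound on $R(k)$.

**Near $Bi=-1$, $I>0$ at all these zeros.** Suppose $\Theta\ge0$ and $\Theta/\sin\pi z$ is nondecreasing. Apply the sign rule to $A(W-C\sin\pi z)$, then to $W-C\sin\pi z$, and then to $HW-C\sin\pi z$, for every $C>0$. This shows that $W$, $HW$ and $p+HW$ inherit the property. The ground state is the limit of this iteration, so it has the property too.

By (4), $HW/\sin\pi z$ tends to $(q\coth q+Bi)/\pi$ at $z=1$. Hence $(HW)'\ge0$ for $z\le\frac12$, and $(HW)'\ge-(q\coth q+Bi)\cos\pi x$ for $z\ge\frac12$.

Also $p'\ge q\coth q\;e^{-qx}$. For $q\le2.85$ and $Bi$ close to $-1$,

$$\Big(1+\frac{Bi\tanh q}{q}\Big)e^{qx}\cos\pi x\le0.66\times1.45<1 .$$

So $\Theta_1$ and $\Theta_2$ are increasing, and $I>0$.

**Continuation in $Bi$.** Let $n(Bi)$ count, with multiplicity, the zeros of $h$ at which $I\ne0$. Near $Bi=-1$ all zeros count, so $n$ is odd.

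Fix any $Bi_0>-1$. Near each of the finitely many zeros of $h(\cdot,Bi_0)$, the Weierstrass preparation theorem replaces $h$ by a real polynomial in $k$ with coefficients analytic in $Bi$. Each irreducible factor of this polynomial either divides $I$, or has no root in common with $I$ for $Bi\neq Bi_0$ nearby.

The number of real roots of a real polynomial has the parity of its degree. So $n$ has the same parity on both sides of $Bi_0$, and is therefore odd outside a discrete set.

For every $Bi\ge0$ outside that set, some zero of $h$ has odd multiplicity and $I\ne0$. By Section 3.2 this zero is a resonant point.
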